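\documentclass[11pt,a4paper]{article}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\tw}{tw}
\newcommand{\head}[1]{\medskip\noindent\textbf{\large #1}\par\medskip}
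\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Lifting Symmetric Pictures to Polyhedral Scenes:\\ A Partition-Theoretic Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whiteley's picture theorem describes the polyhedral scenes over a generic picture of an incidence geometry. We prove its symmetric analogue for arbitrary incidence geometries and every discrete group of plane isometries acting freely on the points. The dimension of the space of invariant scenes is the maximum of an explicit count over the invariant partitions of the hyperplanes. The same formula holds in higher dimensions for groups that move at most two dimensions. It also determines all liftings, symmetric or not, of generic plane pictures with a mirror or a half-turn acting freely on the points. For parallel redrawings in the plane, we show that the formula holds exactly when the group has no rotation of order two or three. The obstruction of order three is the Pappus configuration.
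\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Motivation}

This paper is about deciding, from combinatorial data, when a symmetric line drawing is the projection of a symmetric polyhedral object. We first describe this problem and its dual.

\head{Symmetric scenes.}

Scene analysis asks whether the points of a picture can be raised so that prescribed faces stay flat without all falling into one hyperplane \cite{Sugihara}. For generic pictures, Whiteley \cite{Whiteley} proved that a sparsity count gives the answer, as Sugihara had conjectured. A symmetric picture is not generic, and it may have liftings that Whiteley's count does not predict.

\begin{definition}\label{def:scene}
Let $\Gamma$ be a discrete group of isometries of $\RR^{d-1}$, and let $\chi\colon\Gamma\to\{\pm1\}$ be a homomorphism. Let $\Gamma$ act on an incidence geometry $(\cP,\cL,\cI)$ with finitely many orbits of points, hyperplanes and incidences. We assume that the action on $\cP$ is free and that every point lies on some hyperplane.
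\begin{itemize}
\item A \emph{symmetric picture} is an equivariant map $x\colon\cP\to\RR^{d-1}$. It is \emph{generic} if the coordinates of a set of orbit representatives are algebraically independent over the field generated by the coefficients of the elements of $\Gamma$.
\item A \emph{scene} over $x$ assigns an affine function $h(\ell)$ to each $\ell\in\cL$, so that for each point $q$ the functions $h(\ell)$ with $(q,\ell)\in\cI$ agree at $x(q)$.
\item Let $W_\chi$ be the space of affine functions on $\RR^{d-1}$, with the action $(\gamma f)(y)=\chi(\gamma)f(\gamma^{-1}y)$. A scene is \emph{$\chi$-symmetric} if $h\colon\cL\to W_\chi$ is equivariant. For $\chi=1$ we call it \emph{invariant}.
\end{itemize}
\end{definition}

\begin{question}\label{q:scene}
What is the dimension of the space of $\chi$-symmetric scenes over a generic symmetric picture?
\end{question}

\head{Symmetric parallel redrawings.}

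In the dual problem the directions of the hyperplanes are given and the points are unknown.

\begin{definition}\label{def:redraw}
Let a finite group $\Gamma\subset O(d)$ act on a finite incidence geometry, freely on its hyperplanes, and let every hyperplane contain a point. Assign normals $n(\ell)\in\RR^d$ to the hyperplanes equivariantly. A \emph{symmetric parallel redrawing} is an equivariant map $y\colon\cP\to\RR^d$ such that $\langle y(q),n(\ell)\rangle$ is constant on the points $q$ of each hyperplane $\ell$.
\end{definition}

\begin{question}\label{q:redraw}
What is the dimension of the space of symmetric parallel redrawings for generic symmetric normals?
\end{question}

The following was known about these questions.
\begin{itemize}
\item Whiteley \cite{Whiteley} answered both for the trivial group.
\item Tanigawa \cite{Tanigawa} answered Question~\ref{q:redraw} for graphs, that is, when each constraint involves only two points.
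\item Kaszanitzky and Schulze \cite{KS17} found necessary conditions for a symmetric picture to be minimally flat when all liftings are allowed. They proved sufficiency for threefold rotations in the plane \cite{KS18}.
\item Lundqvist, Schulze and Stokes \cite{LSS} introduced orbit matrices for both questions and showed that they are dual. They derived necessary sparsity conditions and discussed conjectures on their sufficiency. They record the extension of Tanigawa's theorem to general incidence geometries as an open problem.
\end{itemize}

\head{Connection with liftable matroids.}

Liwski \cite{Liwski} decomposed the circuit variety of a \emph{tame} paving matroid, one in which each point lies on at most two dependent hyperplanes. His idea is to sort configurations by the partition that records which hyperplanes coincide. The relevant partitions are those whose blocks cannot be lifted, and the other configurations are removed by perturbation. A related stratification appears in Martin's work on picture spaces \cite{Martin}, and \cite{DLLM} relates matroid liftability to scene analysis. In this language, Tanigawa's theorem is the tame case of Question~\ref{q:scene}.

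\head{Strategy outline and our results.}

We apply the idea of \cite{Liwski} to $\Gamma$-invariant partitions. Forcing the hyperplanes in each class to coincide produces a space of scenes whose dimension is bounded below by a count. We show that the best partition accounts for every scene.

To handle points on more than two hyperplanes, we slide one point onto another. This replaces their sets of hyperplanes by the union and the intersection. Merging points in the absence of tight sets is also a step in the proofs of the GM--MDS conjecture \cite{Lovett,YH}, and a partition formula for generic subspace intersections is used in \cite{BGM}. The new difficulty is that a point may meet several translates of one class, so that a single slide can spoil the count. Most of our work goes into showing that some slide is harmless. The proof does not rely on the theorems cited above.

\medskip\noindent\textbf{\large Our contributions.}
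For a subgroup $H$, let $W_\chi^H$ be its fixed space. For a partition $\cQ$ of $\cL$ and a point $v$, let $n_\cQ(v)$ be the number of classes containing a hyperplane through $v$.

\begin{mainthm}[Theorem~\ref{thm:scenes}]\label{thm:A}
Suppose that $W_\chi^\Gamma$ is nonzero and has codimension at most two. Then the $\chi$-symmetric scenes over a generic symmetric picture form a space of dimension
\[
\max_{\cQ}\Big(\sum_{Q\in\cQ/\Gamma}\dim W_\chi^{\Gamma_Q}-\sum_{v\in\cP/\Gamma}\big(n_\cQ(v)-1\big)\Big),
\]
where $\cQ$ runs over the $\Gamma$-invariant partitions of $\cL$, and $\Gamma_Q$ is the stabilizer of $Q$.
\end{mainthm}

The hypothesis always holds for invariant scenes over plane pictures. This case of Question~\ref{q:scene} is therefore settled for all cyclic, dihedral, frieze and wallpaper groups. The action on $\cL$ need not be free. For finite groups acting freely, the result takes the form of three sparsity counts.

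\begin{mainthm}[Theorem~\ref{thm:counts}]
Let $\Gamma\subset O(2)$ be finite and act freely on $\cP$ and $\cL$. The incidence equations for invariant scenes, taken one per orbit, are generically independent if and only if three explicit Whiteley-type counts hold.
\end{mainthm}

We also obtain the liftings that do not respect the symmetry, for both groups of order two.

\begin{mainthm}[Theorem~\ref{thm:incidental}]
For a generic plane picture with a mirror or a half-turn acting freely on the points, the space of all scenes has dimension equal to the sum of the two maxima of Theorem~\ref{thm:A}, one for each $\chi$.
\end{mainthm}

For Question~\ref{q:redraw} in the plane, the validity of the formula depends on the group.

\begin{mainthm}[Theorem~\ref{thm:redraw}]
Let $\Gamma\subset O(2)$ be finite. The partition formula gives the generic dimension of the space of symmetric parallel redrawings for every incidence geometry if and only if $\Gamma$ has no rotation of order two or three.
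\end{mainthm}

Neither hypothesis of Theorem~\ref{thm:A} can be dropped. Where the formula fails we do not give a replacement, and we do not treat pictures whose points have nontrivial stabilizers.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} sets up a framework covering both questions. Section~\ref{sec:partitions} develops invariant partitions, and Section~\ref{sec:formula} states the main theorem. Sections~\ref{sec:scenes} and~\ref{sec:redraw} apply it to scenes and to parallel redrawings. Section~\ref{sec:limits} gives examples that limit its range. The proof of the main theorem occupies Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is a countable group acting faithfully and linearly on a real vector space $W$ of dimension $d$. We write $a^+=\max\{a,0\}$. For a subgroup $H$ we put
\[
c(H)=d-\dim W^H .
\]
By faithfulness, $c(H)=0$ only if $H$ is trivial.

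\subsection{Admissible actions}

\begin{definition}
The action is \emph{admissible} if, whenever three distinct elements $\gamma_1,\gamma_2,\gamma_3$ are collinear as points of $\operatorname{End}(W)$, the group $H=\langle\gamma_1^{-1}\gamma_2,\gamma_1^{-1}\gamma_3\rangle$ has $c(H)=1$.
\end{definition}

\begin{lemma}\label{lem:admissible}
The action of a finite group $\Gamma\subset O(d)$ on $\RR^d$ and the action on $W_\chi$ from Definition~\ref{def:scene} are faithful and admissible.
\end{lemma}

\begin{proof}
Orthogonal matrices lie on a sphere, so no three of them are collinear. This settles the first action.

An element acting trivially on $W_\chi$ fixes the constant functions, so it lies in $\ker\chi$. It then fixes the coordinate functions, so it is the identity. For admissibility we may assume that $\gamma_1=1$ and $\gamma_3-1=t(\gamma_2-1)$ with $t\ne0,1$. Applying this to a constant function gives $\chi(\gamma_2)=\chi(\gamma_3)=1$. Applying it to the coordinate functions gives $\gamma_3^{-1}y-y=t(\gamma_2^{-1}y-y)$ for all $y$. The linear parts are orthogonal, so both are the identity. Thus $\gamma_2,\gamma_3$ are translations by parallel vectors. They fix exactly the functions whose gradient is orthogonal to this direction.
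\end{proof}

\subsection{Geometries and their scenes}

\begin{definition}
A \emph{geometry} $G$ consists of a $\Gamma$-set $\cL$ with finitely many orbits, a finite set $P$ of \emph{points}, and a finite nonempty set $X_v\subset\cL$ for each $v\in P$. An \emph{incidence} is a pair $(v,\ell)$ with $\ell\in X_v$, and $I$ is the set of incidences. For $p=(p_v)\in(W^*)^P$, put
\[
K(G,p)=\{h\colon\cL\to W\text{ equivariant}: p_v\circ h\text{ is constant on }X_v\text{ for each }v\in P\}.
\]
We call $p$ \emph{generic} if, in a fixed basis, its coordinates are algebraically independent over the field generated by the matrix entries of $\Gamma$. We write $k(G)=\dim K(G,p)$ for generic $p$.
\end{definition}

Every $p$ satisfies $\dim K(G,p)\ge k(G)$. The space $K(G,p)$ does not change if $p_v$ is rescaled, or if $(X_v,p_v)$ is replaced by $(\gamma X_v,p_v\circ\gamma^{-1})$. We use the second fact freely.

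For Question~\ref{q:scene}, take $W=W_\chi$ and let $P$ be a set of orbit representatives of $\cP$. Let $X_v$ be the set of hyperplanes through $v$, and let $p_v$ be evaluation at $x(v)$. After rescaling, a generic picture gives a generic $p$. For Question~\ref{q:redraw}, take $W=\RR^d$ and exchange the roles of points and hyperplanes. In both cases $k(G)$ is the dimension we seek.

For an invariant subset $S\subset\cL$, let $\dim S$ be the dimension of the space of equivariant maps $S\to W$. It is the sum of $\dim W^{\Gamma_\ell}$ over orbit representatives $\ell\in S$. The space $K(G,p)$ is the kernel of the \emph{orbit matrix}
\begin{equation}\label{eq:orbit}
p_v(h(\ell))-z_v=0\qquad((v,\ell)\in I),
\end{equation}
whose unknowns are $h$ and $z\in\RR^P$. It has $|I|$ rows and $\dim\cL+|P|$ columns.

\section{Invariant partitions}\label{sec:partitions}

\begin{definition}
Let $\cQ$ be a $\Gamma$-invariant partition of $\cL$. The \emph{quotient} $G/\cQ$ is the geometry on the $\Gamma$-set $\cL/\cQ$ formed by the images of the sets $X_v$. Let $n_\cQ(X)$ be the number of classes meeting $X$, and put
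\[
e_G(\cQ)=\dim(\cL/\cQ)-\sum_{v\in P}\big(n_\cQ(X_v)-1\big),\qquad e(G)=\max_\cQ e_G(\cQ).
\]
The value at the discrete partition is denoted by $e_0(G)=\dim\cL+|P|-|I|$.
\end{definition}

\begin{lemma}\label{lem:lower}
The space $K(G/\cQ,p)$ consists of the elements of $K(G,p)$ that are constant on the classes of $\cQ$. Moreover, $e_G(\cQ)\le k(G/\cQ)\le k(G)$ and $e(G/\cQ)\le e(G)$.
\end{lemma}

\begin{proof}
The first statement is the definition. In $G/\cQ$, the point $v$ imposes $n_\cQ(X_v)-1$ linear conditions, which gives the bound on $k(G/\cQ)$. An invariant partition of $\cL/\cQ$ pulls back to one of $\cL$ with the same value.
\end{proof}

We study partitions one orbit of classes at a time.

\begin{definition}
A \emph{block} is a nonempty set $C\subset\cL$ whose translates $\gamma C$ are pairwise equal or disjoint. Its \emph{support} is $\Gamma C$, and $C$ is \emph{spanning} if $\Gamma C=\cL$. Let $n_C(v)$ be the number of translates of $C$ that meet $X_v$. The point $v$ \emph{touches} $C$ if $n_C(v)\ge1$, and is \emph{twisted} for $C$ if $n_C(v)\ge2$. Put
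\[
\cost(C)=\dim\Gamma C-\dim W^{\Gamma_C},\qquad
\gain(C)=\sum_{v\in P}\sum_{C'}\big(|X_v\cap C'|-1\big)^+,
\]
where $C'$ runs over the distinct translates of $C$. The \emph{slack} and the \emph{twist} of $C$ are
\[
\sigma(C)=\cost(C)-\gain(C),\qquad \tw(C)=\sum_{v\in P}(n_C(v)-1)^+ .
\]
\end{definition}

Singletons are blocks of slack zero, and every nonempty invariant set is a block.

Suppose that $\Gamma_C$ is trivial. Then $\Gamma C$ consists of free orbits, $C$ contains one element of each, and every nonempty subset of $C$ is again a block with trivial stabilizer. The nonempty sets $\gamma X_v\cap C$, indexed by $\gamma\in\Gamma$, are called the \emph{portions} of $v$ in $C$. There are $n_C(v)$ of them, and $\gain(C)$ is the sum of $|A|-1$ over all portions $A$ of all points.

\begin{lemma}\label{lem:identities}
The slack has the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $C_1,\dots,C_m$ represent the orbits of classes of $\cQ$, then $e_G(\cQ)=e_0(G)-\sum_i\sigma(C_i)$.
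\item[\textup{(ii)}] Every block satisfies $\sigma(\Gamma C)=\sigma(C)+c(\Gamma)-c(\Gamma_C)-\tw(C)$.
\item[\textup{(iii)}] If $S,S'$ are invariant and intersect, then $\sigma(S\cup S')+\sigma(S\cap S')\le\sigma(S)+\sigma(S')$.
\item[\textup{(iv)}] If $\Gamma_C$ is trivial and $C$ is partitioned into $D_1,\dots,D_j$, then
\[
\sigma(C)=\sum_i\sigma(D_i)+d(j-1)-\kappa ,
\]
where $\kappa$ is the sum, over all portions in $C$, of the number of parts met minus one.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the costs add up to $\dim\cL-\dim(\cL/\cQ)$, and the gains add up to $\sum_v(|X_v|-n_\cQ(X_v))$. For (ii), passing from $C$ to $\Gamma C$ raises the cost by $c(\Gamma)-c(\Gamma_C)$ and the gain by $\tw(C)$. For (iii), $\dim S$ is modular in $S$ and $(|X_v\cap S|-1)^+$ is supermodular. For (iv), we have $\cost(C)=d|C|-d$, likewise for each $D_i$, and $\gain(C)=\sum_i\gain(D_i)+\kappa$.
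\end{proof}

We now describe the perturbation. Two sets \emph{cross} if they intersect and neither contains the other.

\begin{lemma}\label{lem:slide}
Let $u\ne v$ be points, and let $Y=X_u$ intersect a translate $X$ of $X_v$. Let $G'$ be obtained by assigning $X\cup Y$ to $u$ and $X\cap Y$ to $v$. Then $k(G)\le k(G')$ and
\[
e_{G'}(\cQ)=e_G(\cQ)+\delta(\cQ),
\]
where $\delta(\cQ)$ counts the classes that meet both $X$ and $Y$ but not $X\cap Y$.
\end{lemma}

\begin{proof}
Assume that $X=X_v$, and fix $\ell_0\in X\cap Y$. Take a generic $p$ with $p_u=a$ and $p_v=b$, and consider $G$ with $b$ replaced by $a+\varepsilon b$. For $\varepsilon\ne0$, the conditions at $u$ and $v$ are equivalent to the following:
\begin{itemize}
\item $a\circ h$ is constant on $Y$;
\item $b\circ h$ is constant on $X\cap Y$;
\item $(a+\varepsilon b)(h(\ell)-h(\ell_0))=0$ for all $\ell\in X\setminus Y$.
\end{itemize}
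At $\varepsilon=0$ this is the system defining $K(G',p)$. Its kernel is no larger for small $\varepsilon\ne0$, so $k(G)\le k(G')$. The second statement holds because $n_\cQ(X)+n_\cQ(Y)-n_\cQ(X\cup Y)$ counts the classes meeting both $X$ and $Y$.
\end{proof}

\section{The dimension formula}\label{sec:formula}

We can now state the main theorem. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[\textup{(I)}] the action is admissible, $W^\Gamma\ne0$ and $c(\Gamma)\le2$;
\item[\textup{(II)}] $W=\RR^2$, and $\Gamma\subset O(2)$ is finite and has no rotation of order two or three.
\end{enumerate}
Then $k(G)=e(G)$ for every geometry $G$.
\end{theorem}

Call $h\in K(G,p)$ \emph{sharp} if it is injective on $\cL$. The theorem also tells us which hyperplanes are forced to coincide.

\begin{corollary}\label{cor:main}
Assume \textup{(I)} or \textup{(II)}, and let $p$ be generic.
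\begin{enumerate}
\item[\textup{(i)}] The rows of \eqref{eq:orbit} are independent if and only if $\sigma(C)\ge0$ for every block $C$.
\item[\textup{(ii)}] Put two hyperplanes in the same class of $\cQ^*$ if every $h\in K(G,p)$ agrees on them. Then $\cQ^*$ is the unique coarsest partition maximizing $e_G$.
\item[\textup{(iii)}] A sharp element exists if and only if $\sigma(C)\ge1$ for every block $C$ with $|C|\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The rows are independent exactly when $k(G)=e_0(G)$. So (i) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:identities}(i).

If $\cQ$ is a maximizer, then $k(G/\cQ)=k(G)$ by Lemma~\ref{lem:lower}, so $\cQ$ refines $\cQ^*$. Since $e(G/\cQ^*)=k(G/\cQ^*)=k(G)$, some maximizer is a coarsening of $\cQ^*$. It must then equal $\cQ^*$, which proves (ii).

A real vector space is not a countable union of proper subspaces, so one element $h$ separates all classes of $\cQ^*$. Hence a sharp element exists exactly when the discrete partition is the only maximizer. This is (iii).
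\end{proof}

\begin{example}
Let $\gamma$ be a plane rotation of order $m\ge3$, let $\Gamma=\langle\gamma\rangle$ and let $\chi=1$. Take one free orbit of hyperplanes and two points with $X_u=X_v=\{\ell,\gamma\ell\}$. The picture is a ring of $m$ quadrilaterals between two concentric regular polygons. Here $e(G)=1$, so every invariant scene over a generic picture is horizontal. If $\gamma$ is a reflection instead, the quadrilateral is an isosceles trapezoid. The block $\cL$ then has slack $-1$, and $e(G)=2$.
\end{example}

\section{Symmetric scenes}\label{sec:scenes}

\begin{theorem}\label{thm:scenes}
If $W_\chi^\Gamma$ is nonzero and has codimension at most two, then the space of $\chi$-symmetric scenes over a generic symmetric picture has dimension $e(G)$. In particular, this holds when $d=3$ and $\chi=1$, for every discrete group $\Gamma$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:admissible} and Theorem~\ref{thm:main}. When $d=3$ and $\chi=1$, the constant functions form a fixed subspace of codimension two.
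\end{proof}

For $C\subset\cL$, let $\cI(C)$ be the set of incidences with hyperplane in $C$, and let $\cP(C)$ be the set of points occurring in them. These are subsets of the original geometry $(\cP,\cL,\cI)$, not of its quotient by $\Gamma$.

\begin{theorem}\label{thm:counts}
Let $d=3$ and $\chi=1$, and let the finite group $\Gamma\subset O(2)$ act freely on $\cP$ and $\cL$. Over a generic symmetric picture, the rows of the orbit matrix are independent if and only if every nonempty $C\subset\cL$ satisfies
\[
|\cI(C)|\le|\cP(C)|+3|C|-
\begin{cases}
3&\text{if $C$ meets each orbit at most once,}\\
4&\text{if $C$ is a block whose stabilizer is generated by a reflection,}\\
|\Gamma|&\text{if $C$ is invariant.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Since both actions are free, every block satisfies
\[
|\Gamma_C|\,\sigma(C)=3|C|-|\Gamma_C|\dim W^{\Gamma_C}-|\cI(C)|+|\cP(C)| .
\]
The dimension of $W^{\Gamma_C}$ is $3$ for the trivial group, $2$ for a group generated by a reflection, and $1$ otherwise. The first two counts thus say that $\sigma(C)\ge0$ whenever $c(\Gamma_C)\le1$.

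If $c(\Gamma)\le1$, this covers all blocks and implies the third count. If $c(\Gamma)=2$, the third count says that invariant sets have nonnegative slack. A block with $c(\Gamma_C)=2$ has $\sigma(C)\ge\sigma(\Gamma C)$ by Lemma~\ref{lem:identities}(ii), so again all blocks are covered. Corollary~\ref{cor:main}(i) finishes the proof.
\end{proof}

The first count cannot be replaced by the corresponding count for subgraphs of the quotient gain graph.

\begin{example}
Let $\Gamma$ be generated by a nontrivial rotation $\gamma$. Take two free orbits with representatives $f,g$, and three points with
\[
X_a=X_b=\{f,g\},\qquad X_v=\{f,g,\gamma f,\gamma g\}.
\]
Consider a connected subgraph of the quotient with $i$ edges, $s$ points and $t$ hyperplanes. One checks that $i\le s+3t-1$, and that $i\le s+3t-3$ if the subgraph is balanced. Nevertheless $\sigma(\{f,g\})=-1$, so the rows are dependent. The reason is that $f$ and $g$ share four points, two of which lie in the same orbit.
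\end{example}

We next drop the requirement that the scene be symmetric. Write $e_\chi(G)$ for the value of $e(G)$ when $W=W_\chi$.

\begin{theorem}\label{thm:incidental}
Let $\Gamma=\{1,\gamma\}$, where $\gamma$ is a reflection or a half-turn of the plane, and let $\chi$ be its nontrivial character. The space of all scenes over a generic symmetric picture has dimension $e_1(G)+e_\chi(G)$. In particular, the picture has only flat liftings if and only if $e_1(G)+e_\chi(G)=3$.
\end{theorem}

\begin{proof}
The involution $\gamma$ acts on the space of scenes. Its eigenspaces are the invariant scenes and the $\chi$-symmetric scenes. The fixed spaces of $W_1$ and $W_\chi$ have dimensions $2$ and $1$ for a reflection, and $1$ and $2$ for a half-turn. So Theorem~\ref{thm:scenes} applies to both eigenspaces. The flat liftings, for which $h$ is constant, form a space of dimension three.
\end{proof}

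\section{Symmetric parallel redrawings}\label{sec:redraw}

In this section $W=\RR^d$. The set $\cL$ now indexes the unknown points, and $P$ indexes the orbits of hyperplanes. Case (I) of Theorem~\ref{thm:main} answers Question~\ref{q:redraw} for every finite subgroup of $O(3)$ that fixes a nonzero vector. In the plane we have the following classification.

\begin{theorem}\label{thm:redraw}
Let $\Gamma\subset O(2)$ be finite. Then $k(G)=e(G)$ for every geometry $G$ if and only if $\Gamma$ has no rotation of order two or three.
\end{theorem}

\begin{proof}
Sufficiency is case (II) of Theorem~\ref{thm:main}. For necessity we give two geometries in which all slacks are nonnegative but the rows of \eqref{eq:orbit} are dependent. For these, $k(G)>e_0(G)=e(G)$.

\step{Case 1.} Suppose that $\Gamma$ contains the half-turn $\gamma$. Take two free orbits and one point with $X_v=\{f,\gamma f,g,\gamma g\}$. The first two rows and the last two rows both add up to $-2z_v$, so the rows are dependent.

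Consider a block supported on $s$ orbits. If its stabilizer contains $\gamma$, its cost is $2s$ and its gain is at most $2s-1$. Otherwise its cost is at least $2s-2$ and its gain is at most $2s-2$.

\step{Case 2.} Suppose that $\Gamma$ contains a rotation $\gamma$ of order three. Take three free orbits with representatives $f_0,f_1,f_2$, and three points with
\[
X_i=\{\gamma^{ij}f_j: j\in\mathbb Z/3\}\qquad(i\in\mathbb Z/3).
\]
For $\Gamma=\langle\gamma\rangle$ this is the Pappus configuration.

Identify $W$ with $\mathbb C$, so that $\gamma$ acts as a cube root of unity $\omega$. The rows are $\operatorname{Re}(\omega^{ij}\bar p_i\,h(f_j))-z_i$. Put
\[
\lambda_{ij}=\operatorname{Im}(\omega^{j}p_{i+1}\bar p_{i+2}).
\]
Then $\sum_j\lambda_{ij}=0$ for each $i$. For fixed $j$, put $q_i=\omega^{ij}\bar p_i$. Then $\lambda_{ij}=\det(q_{i+1},q_{i+2})$, so $\sum_i\lambda_{ij}q_i=0$. Thus $\lambda$ is a linear dependence among the rows, and it is nonzero for generic $p$.

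Consider a block $C$ supported on $s\le3$ orbits. If $c(\Gamma_C)=2$, then $\gain(C)\le3(s-1)\le2s=\cost(C)$. Otherwise no translate of $C$ is stabilized by a nontrivial rotation. For each pair $j\ne j'$, at most one $i$ then has $\gamma^{ij}f_j$ and $\gamma^{ij'}f_{j'}$ in the same translate. Hence $\gain(C)\le\binom s2\le2s-2\le\cost(C)$.
\end{proof}

\section{Limits of the formula}\label{sec:limits}

The first example shows that in case (I) we can neither allow $c(\Gamma)=3$ nor omit the condition $W^\Gamma\ne0$.

\begin{example}
Let $\Gamma=\langle\gamma\rangle$ have order eight. We consider two actions:
\begin{itemize}
\item $d=3$, $\gamma$ is the rotation by $\pi/4$, and $\chi(\gamma)=-1$;
\item $d=4$, $\gamma$ is this rotation of $\RR^3$ followed by the reflection in the plane of rotation, and $\chi=1$.
\end{itemize}
In both cases $c(\Gamma)=3$ and $1-\gamma^4=\pm\sqrt2\,(\gamma-\gamma^3)$ on $W_\chi$.

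Take one free orbit and one point with $X_v=\{\ell,\gamma\ell,\gamma^3\ell,\gamma^4\ell\}$. Its three conditions are dependent, so $k(G)\ge d-2$. The invariant partitions correspond to the subgroups of orders $1,2,4,8$. Their values are $d-3$, $d-4$, $d-3$ and $d-3$, so $e(G)=d-3$.
\end{example}

The dependence above involves only one point. The next one involves a whole cycle. It is analogous to the role of Bottema's mechanism in rigidity with even dihedral symmetry \cite{JKT}.

\begin{example}\label{ex:hyp}
Let $\Gamma$ be generated by the reflections $\alpha(x,y)=(x,-y)$ and $\beta(x,y)=(-x,y)$, and let $\chi(\alpha)=\chi(\beta)=-1$. Take points $u_1,u_2,v_1,v_2$ and four free orbits of hyperplanes $f_{ij}$, where $f_{ij}$ contains $u_i,\alpha u_i,v_j,\beta v_j$. Then $e_0(G)=0$ and $W_\chi^\Gamma=0$, and each involution fixes a one-dimensional subspace of $W_\chi$.

Let $C$ be a block supported on $s$ orbits and touched by $t$ of the four points. We have $t\ge s+1$ if $s<4$, and $t=4$ if $s=4$. Also $\gain(C)=4s-t-\tw(C)$.
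\begin{itemize}
\item If $\Gamma_C=\Gamma$, the cost is $3s\ge4s-t$.
\item If $|\Gamma_C|=2$, the cost is $3s-1$. This suffices for $s<4$, and for $s=4$ we have $\tw(C)\ge2$.
\item If $\Gamma_C$ is trivial, then $\tw(C)\ge t$, and the cost is $3s-3\ge4s-2t$.
\end{itemize}
So all slacks are nonnegative, and $e(G)=0$.

However, lifting every point to the hyperbolic paraboloid $z=xy$ gives a nonzero $\chi$-symmetric scene. Indeed, $u_i,\alpha u_i$ lift to a line in one ruling and $v_j,\beta v_j$ to a line in the other, and two such lines are coplanar.
\end{example}

These examples leave the following question open.

\begin{question}
Is there a combinatorial formula for $k(G)$ when $d=3$ and $W_\chi^\Gamma=0$?
\end{question}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume (I) or (II). In both cases the action is admissible, $c(\Gamma)\le2$, and no element other than the identity acts as a scalar. By Lemma~\ref{lem:lower} we have $k(G)\ge e(G)$. Suppose that strict inequality occurs for some geometry.

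\subsection{A minimal counterexample}

The \emph{size} of a geometry is $\dim\cL$ plus the number of orbits in $\cL$. Call a geometry \emph{reduced} if each stabilizer $\Gamma_\ell$ contains every element that fixes $W^{\Gamma_\ell}$ pointwise.

Identifying each $\ell$ with its images under such elements gives a reduced quotient. This quotient has the same size, the same $k$, no larger $e$ and no more incidences. We may therefore choose a reduced counterexample $G$ according to the following rules, in order:
\begin{enumerate}
\item the size is minimal;
\item the number of incidences is minimal;
\item the sum $\sum_v|X_v|^2$ is maximal.
\end{enumerate}
Fix a generic $p$, and write $K(G)$ for $K(G,p)$.

A quotient of $G$ by a non-discrete partition has smaller size. Indeed, either the number of orbits drops, or a stabilizer grows and its fixed space shrinks. So the theorem holds for every such quotient.

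No point has $|X_v|=1$, since deleting it changes neither $k$ nor $e$. Every orbit $O$ carries an incidence, since otherwise deleting it lowers $k$ by $\dim O$ and $e$ by at least $\dim O$. For an incidence $i=(v,\ell)$, let $G-i$ be obtained by removing $\ell$ from $X_v$.

\begin{lemma}\label{lem:minimal}
The following hold.
\begin{enumerate}
\item[\textup{(i)}] For distinct $\ell,\ell'\in\cL$, some $h\in K(G)$ has $h(\ell)\ne h(\ell')$.
\item[\textup{(ii)}] For every incidence $i$ we have $K(G-i)=K(G)$.
\item[\textup{(iii)}] We have $e(G)=e_0(G)$, so every block has $\sigma(C)\ge0$.
\item[\textup{(iv)}] If $|C|\ge2$ and $\sigma(C)=0$, then $C$ is spanning, and no translate of $C$ meets any $X_v$ in exactly one element.
\item[\textup{(v)}] Every point has $|X_v|\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the partition $\cQ^*$ on whose classes all elements of $K(G)$ are constant is invariant and not discrete. Then $k(G)=k(G/\cQ^*)=e(G/\cQ^*)\le e(G)$, a contradiction.

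(ii) Let $i=(v,\ell)$. We have $e_{G-i}(\cQ)\le e_G(\cQ)+1$, with equality exactly when $\ell$ is the only element of $X_v$ in its class. By minimality,
\[
e(G)+1\le k(G)\le k(G-i)=e(G-i)\le e(G)+1 .
\]
Equality holds throughout, which proves (ii).

(iii) Let $\cQ$ be a maximizer for $G-i$. By Lemma~\ref{lem:lower}, all elements of $K(G-i)=K(G)$ are constant on its classes. So $\cQ$ is discrete by (i). This gives $e_0(G)+1=e(G)+1$, and Lemma~\ref{lem:identities}(i) gives the statement on blocks.

(iv) Let $\cQ$ consist of the translates of $C$ and of singletons. It is a non-discrete maximizer for $G$. If the conclusion fails, there is an incidence $i=(v,\ell)$ such that $\ell$ is the only element of $X_v$ in its class. Then $\cQ$ is a maximizer for $G-i$, contrary to the proof of (iii).

(v) Suppose that $X_v=\{\ell,\ell'\}$, and let $i=(v,\ell)$. The space $K(G-i)$ does not depend on $p_v$. By (ii), its elements satisfy $p_v(h(\ell)-h(\ell'))=0$. Since $p_v$ is generic, they satisfy $h(\ell)=h(\ell')$, contrary to (i).
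\end{proof}

In particular, every non-spanning block with at least two elements has slack at least one. We use this without further mention.

\begin{lemma}\label{lem:twoorbits}
The set $\cL$ has at least two orbits.
\end{lemma}

\begin{proof}
Suppose that $\cL=\Gamma\ell$. Then
\[
\sum_v(|X_v|-1)=\gain(\cL)\le\cost(\cL)=c(\Gamma)-c(\Gamma_\ell)\le2 .
\]
By Lemma~\ref{lem:minimal}(v), the orbit is free and there is a single point, with $X_v=\{\gamma_1\ell,\gamma_2\ell,\gamma_3\ell\}$. Since $k(G)>e_0(G)$, the functionals $p_v\circ(\gamma_2-\gamma_1)$ and $p_v\circ(\gamma_3-\gamma_1)$ are dependent. This holds for generic $p_v$, and hence for every $p_v$.

It follows that the maps $\gamma_2-\gamma_1$ and $\gamma_3-\gamma_1$ are proportional, or that both have rank one and the same kernel. In either case $H=\langle\gamma_1^{-1}\gamma_2,\gamma_1^{-1}\gamma_3\rangle$ has $c(H)=1$; in the first case this is admissibility. The block $H\ell$ then has cost $1$ and gain $2$, a contradiction.
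\end{proof}

The \emph{degree} $\deg O$ of an orbit $O$ is the number of incidences $(v,\ell)$ with $\ell\in O$. A point $v$ has a \emph{loop} at $O$ if $|X_v\cap O|\ge2$.

\begin{lemma}\label{lem:degree}
Every orbit $O$ satisfies $\gain(O)\le1$, and $\gain(O)=0$ unless $O$ is free. Moreover, $\deg O\ge\dim O+1$.
\end{lemma}

\begin{proof}
Let $O=\Gamma\ell$. The first statement is clear if $|O|=1$. Otherwise $O$ is a non-spanning block, so $\gain(O)\le\cost(O)-1\le1-c(\Gamma_\ell)$.

By Lemma~\ref{lem:minimal}(ii), each row of \eqref{eq:orbit} is a combination of the others. Consider only the columns of $h(\ell)$. The functionals $p_v\circ\gamma$ on $W^{\Gamma_\ell}$, one for each incidence $(v,\gamma\ell)$, are then dependent.

These functionals come from distinct points, except that for a free orbit one point may contribute two. Those two are independent, because no nontrivial element is a scalar. By genericity, the whole family would be independent if it had at most $\dim O$ members.
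\end{proof}

\subsection{Obstructions to sliding}

\begin{lemma}\label{lem:obstruction}
Let $u\ne v$, and let a translate $X$ of $X_v$ cross $Y=X_u$. Then $c(\Gamma)=2$, and there is a block $C$ with the following properties:
\begin{itemize}
\item $|C|\ge2$ and $\Gamma_C$ is trivial;
\item $X$ and $Y$ meet the same two translates of $C$ and no others;
\item $u$ and $v$ are the only twisted points for $C$.
\end{itemize}
Moreover, one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $C$ is not spanning, $\sigma(C)=\sigma(\Gamma C)=1$, and $X\cap Y\cap\Gamma C=\emptyset$;
\item[\textup{(b)}] $C$ is spanning, $\sigma(C)=0$, and $X\cap Y$ lies in one translate of $C$.
\end{enumerate}
\end{lemma}

We call $C$ an \emph{obstruction} for $(X,Y)$.

\begin{proof}
Let $G'$ be as in Lemma~\ref{lem:slide}. It has the same $\cL$ and the same number of incidences as $G$, and a larger sum of squares. Therefore $e(G')=k(G')\ge k(G)>e_0(G)$.

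Take a maximizer for $G'$. By Lemmas~\ref{lem:slide} and~\ref{lem:identities}(i), one of its classes $C$ satisfies $\delta\ge\sigma(C)+1$. Here $\delta$ is the number of translates of $C$ that meet $X$ and $Y$ but not $X\cap Y$. In particular, $|C|\ge2$.

Suppose that $C$ is not spanning. Then $\tw(C)\ge2(\delta-1)\ge2\sigma(C)$, and Lemma~\ref{lem:identities}(ii) gives
\[
1\le\sigma(\Gamma C)\le c(\Gamma)-c(\Gamma_C)-\sigma(C)\le1 .
\]
Equality throughout means that $c(\Gamma)=2$, $\Gamma_C=1$, $\sigma(C)=1$ and $\delta=\tw(C)=2$. This is (a).

Suppose that $C$ is spanning. Then a further translate meets $X\cap Y$, so $\tw(C)\ge2\delta\ge2\sigma(C)+2$. Hence
\[
0\le\sigma(\cL)\le c(\Gamma)-c(\Gamma_C)-\sigma(C)-2\le0 .
\]
Now $c(\Gamma)=2$, $\Gamma_C=1$, $\sigma(C)=0$, $\delta=1$ and $\tw(C)=2$. This is (b).
\end{proof}

The next lemma compares two obstructions.

\begin{lemma}\label{lem:compare}
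Let $u,v,v'$ be distinct points. Let $C$ and $C'$ be obstructions for $(X,Y)$ and $(X',Y)$, where $Y=X_u$ and $X,X'$ are translates of $X_v,X_{v'}$. Put $D=C\cap\Gamma C'$, and suppose that $D$ is nonempty and $v$ is twisted for $D$. Then the translates of $C'$ cut $D$ into parts $D_1,\dots,D_j$ with $j\ge2$, and
\begin{equation}\label{eq:compare}
\sigma(D)\ge\sum_i\sigma(D_i)+d(j-1)-t-1 ,
\end{equation}
where $t\le2$ is the number of portions of $u$ in $D$ that meet two parts.
\end{lemma}

\begin{proof}
If $D$ lay in one translate of $C'$, then $v$ would be twisted for $C'$. Hence $j\ge2$.

A portion that meets several parts belongs to a point twisted for $C'$, so to $u$ or to $v'$, and it meets exactly two parts. The point $v'$ is not twisted for $C$, so it has at most one portion in $D$. Now apply Lemma~\ref{lem:identities}(iv).
\end{proof}

\subsection{The case \texorpdfstring{$W^\Gamma\ne0$}{of a nonzero fixed space}}

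Let $m$ be the number of orbits. The inequality $\sigma(\cL)\ge0$ reads $|I|-|P|\le\dim\cL-\dim W^\Gamma$, and Lemma~\ref{lem:degree} gives $|I|\ge\dim\cL+m$. Hence $|P|>m$. At most $m$ points have a loop, so some point has none.

Among the points without loops, choose $u$ with $Y=X_u$ as small as possible. Then no translate of any $X_v$ is a proper subset of $Y$. A \emph{partner} is a point $v\ne u$ such that some translate of $X_v$ crosses $Y$.

\step{Claim 1.} Let $\ell,\ell'\in Y$ be distinct, with $\Gamma_\ell\subset\Gamma_{\ell'}$. Then some incidence $(v,\gamma\ell)$ has $\gamma\ell'\notin X_v$, and at least two do if $m\ge3$. For each such incidence, $v\ne u$ and $\gamma^{-1}X_v$ crosses $Y$.

\medskip
Put $O=\Gamma\ell$. The set $C=\Gamma_{\ell'}\{\ell,\ell'\}$ is a block of cost $\dim O$. Each incidence $(v,\gamma\ell)$ with $\gamma\ell'\in X_v$ contributes one to its gain. So there are at most $\dim O$ such incidences, and at most $\dim O-1$ if $m\ge3$. Since $\deg O\ge\dim O+1$, the first statement follows.

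The only incidence of $u$ at $O$ is $(u,\ell)$, so $v\ne u$. The set $\gamma^{-1}X_v$ contains $\ell$ but not $\ell'$, and it is not a subset of $Y$. Hence it crosses $Y$.

\step{Claim 2.} The point $u$ has a partner. Consequently $c(\Gamma)=2$ and $d\ge3$.

\medskip
Suppose that $u$ has no partner, and take distinct $\ell,\ell'\in Y$. By Claim~1, neither stabilizer contains the other. So there is $\eta\in\Gamma_\ell\setminus\Gamma_{\ell'}$, and the orbit of $\ell'$ is not free.

Since $\deg\Gamma\ell\ge2$, a translate $X$ of some $X_v$ with $v\ne u$ contains $\ell$. Both $X$ and $\eta^{-1}X$ meet $Y$ without crossing it, so both contain $Y$. Then $\ell'$ and $\eta\ell'$ lie in $X$. This is a loop at a non-free orbit, contrary to Lemma~\ref{lem:degree}. The last assertion follows from Lemma~\ref{lem:obstruction} and $W^\Gamma\ne0$.

\medskip
We now fix notation for an obstruction $C$ for $(X,Y)$, where $X$ is a translate of $X_v$. Translate $C$ so that it meets $X$ and $Y$ but not $X\cap Y$. Let $\gamma C$ be the other translate that they meet. The portions of $u$ and $v$ in $C$ are
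\[
A=Y\cap C,\quad A'=\gamma^{-1}Y\cap C,\qquad B=X\cap C,\quad B'=\gamma^{-1}X\cap C .
\]
We have $A\cap B=\emptyset$ by the choice of $C$, and $A\cap A'=\emptyset$ because $u$ has no loop. If $C$ is not spanning, then also $A'\cap B'=\emptyset$.

\step{Claim 3.} The obstruction $C$ is touched by at least $d-1$ partners other than $v$.

\medskip
Let $\kappa$ be the number of portions that meet both $A$ and $C\setminus A$. By Lemma~\ref{lem:identities}(iv),
\[
\kappa=d-\sigma(C)+\sigma(A)+\sigma(C\setminus A)\ge d-1 .
\]
The portions $A,A',B$ are not counted. If $B'$ is counted, then $\kappa\ge d$. This is clear when $C$ is spanning. Otherwise $C\setminus A$ contains $A'$ and an element of $B'$, so $\sigma(C\setminus A)\ge1$.

Thus at least $d-1$ of the counted portions belong to points other than $u$ and $v$. These points are not twisted, so they are distinct. Each has a translate that meets both $A$ and $C\setminus A$ and misses $\gamma C$. Such a translate crosses $Y$.

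\step{Claim 4.} In the situation of Lemma~\ref{lem:compare}, we have $\sigma(D)>\sigma(C)$.

\medskip
We apply \eqref{eq:compare}, recalling that $d\ge3$ and $\sigma(C)\le1$. If $j\ge3$ or $t=0$, then $\sigma(D)\ge2$. Let $j=2$.

If $t=2$, both parts meet the disjoint sets $A$ and $A'$. Both then have positive slack, and $\sigma(D)\ge2$.

If $t=1$, then $\sigma(D)\ge1+\sigma(D_1)+\sigma(D_2)$. This proves the claim unless $C$ is not spanning and both parts are singletons. In that event $D\subset A$ or $D\subset A'$. But $v$ is twisted for $D$, so both $B$ and $B'$ meet $D$. This contradicts $A\cap B=A'\cap B'=\emptyset$.

\step{Claim 5.} No obstruction for a pair $(X,Y)$ is spanning. If $S,S'$ are the supports of obstructions belonging to distinct partners, then $S\cap S'=\emptyset$ or $S\cup S'=\cL$.

\medskip
Suppose that $C'$ is a spanning obstruction for a partner $v'$. By Claim~3 there is another partner $v$, with an obstruction $C$. Then $D=C$ in Lemma~\ref{lem:compare}, contrary to Claim~4.

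Next let $S=\Gamma C$ and $S'=\Gamma C'$, and suppose that $T=S\cap S'$ is nonempty. Put $D=C\cap T$, so that
\[
\sigma(T)=\sigma(D)+2-\tw(D).
\]
We show that $\sigma(T)\ge2$.

If $|D|=1$, a point twisted for $D$ has a loop at the orbit $T$. It is then twisted for both $C$ and $C'$, so it is $u$. As $u$ has no loop, $\tw(D)=0$ and $\sigma(T)=2$.

If $|D|\ge2$, then $\sigma(T)\le1$ would force $\sigma(D)=1$ and $\tw(D)=2$. The point $v$ would be twisted for $D$, contrary to Claim~4.

By Lemma~\ref{lem:identities}(iii) we get $\sigma(S\cup S')\le0$, and so $S\cup S'=\cL$.

\step{Claim 6.} Let $v_1,\dots,v_N$ be all the partners. We can choose an obstruction for each of them so that the supports $S_1,\dots,S_N$ are pairwise disjoint.

\medskip
Start with any obstruction $C$ for a pair $(X,Y)$. Take $\ell\in Y\cap C$ and put $O=\Gamma\ell$. The orbit $O$ is free. Also $m\ge3$, because $\Gamma C$ has at least two orbits and is not all of $\cL$.

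There is no loop at $O$. A point with such a loop is twisted for $C$ and is not $u$, so the loop belongs to $X$. Then $X$ contains both elements of $O\cap(C\cup\gamma C)$. One of these is $\ell$, contrary to $A\cap B=\emptyset$.

By Claim~1, two distinct partners, say $v_1$ and $v_2$, have translates that contain $\ell$ and cross $Y$. Choose obstructions for these translates. Their supports avoid $\ell$, so $S_1\cup S_2\ne\cL$. Choose the remaining obstructions arbitrarily.

Suppose that $S_i\cup S_j=\cL$ for some pair, and let $r$ be a third index. Then $S_r$ meets one of the two sets, say $S_i$, and Claim~5 gives $S_r\cup S_i=\cL$. So $S_r$ contains the nonempty set $\cL\setminus S_i$, which lies in $S_j$. Applying Claim~5 again gives $S_r\cup S_j=\cL$. Repeating the argument shows that every pair has union $\cL$, which is false for $S_1,S_2$. Hence no pair has union $\cL$, and Claim~5 shows that the supports are pairwise disjoint.

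\step{Conclusion.} Let $S=S_1\cup\dots\cup S_N$, and let $t_w$ be the number of sets $S_i$ touched by the point $w$. Since $\sigma(S_i)=1$ and $\dim W^\Gamma=d-2$, we have $\dim S_i-\gain(S_i)=d-1$. Therefore
\[
\sigma(S)=N(d-1)-(d-2)-\sum_{w\in P}(t_w-1)^+ .
\]
We have $t_u=N$. By Claim~3, each $S_i$ is touched by at least $d$ partners, counting $v_i$. So $\sum_i(t_{v_i}-1)\ge N(d-1)$, and
\[
\sigma(S)\le-(d-2)-(N-1)<0 .
\]
This contradicts Lemma~\ref{lem:minimal}(iii).

\subsection{The case \texorpdfstring{$W^\Gamma=0$}{of a zero fixed space}}

We are now in case (II), so $d=2$. The inequality $\sigma(\cL)\ge0$ reads $|I|-|P|\le\dim\cL$. Since $|I|\ge3|P|$, we get $|I|\le\frac32\dim\cL$. On the other hand, every orbit has $\deg O\ge\dim O+1\ge\frac32\dim O$. Equality must hold everywhere. So all orbits are free of degree three, and $|X_v|=3$ for all $v$.

By Lemma~\ref{lem:minimal}(iv), a spanning obstruction for $(X,Y)$ would require $|Y|\ge4$. Every obstruction $C$ is therefore of type (a). It follows that $X\cap Y$ is a single element, whose orbit misses $\Gamma C$. The other two elements of $Y$ lie in different translates of $C$.

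\step{Claim 7.} No point has a loop.

\medskip
Suppose that $Y=X_u$ contains two elements $\ell,\ell'$ of an orbit $O$. By Lemma~\ref{lem:degree}, the third incidence at $O$ belongs to another point. That point has a translate $X$ containing $\ell$ but not $\ell'$, and $X$ crosses $Y$. The support of an obstruction would have to miss $O$ and contain $\ell'$, which is impossible.

\step{Conclusion.} Let $Y=X_u=\{\ell_1,\ell_2,\ell_3\}$, with $\ell_i$ in the orbit $O_i$. The other two incidences at $O_1$ belong to distinct points $v,v'$, with translates $X,X'$ containing $\ell_1$. The block $\{\ell_1,\ell_2\}$ is not spanning and has cost two, so its gain is at most one. Hence neither $X$ nor $X'$ contains $\ell_2$, and both cross $Y$.

Choose obstructions $C,C'$ for $(X,Y)$ and $(X',Y)$, both containing $\ell_2$. Their supports contain $O_2\cup O_3$ and miss $O_1$. By Lemma~\ref{lem:identities}(iii), the intersection $T$ of the supports has $\sigma(T)\le1$.

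Put $D=C\cap T$. Since $|D|\ge2$, Lemma~\ref{lem:identities}(ii) gives $\sigma(D)=1$ and $\tw(D)=2$. So $v$ is twisted for $D$. The portions of $u$ in $D$ are singletons, so $t=0$ in \eqref{eq:compare}. That inequality now forces $j=2$, with both parts singletons. Thus $T=O_2\cup O_3$.

Write $D=\{\ell_2,\gamma^{-1}\ell_3\}$, where $\gamma\ne1$. The set $X$ meets both $D$ and $\gamma D$, and it avoids $\ell_2$ and $\ell_3$. The same reasoning applies to $C'$, with some $\gamma'\ne1$. We obtain
\[
X\cap T=\{\gamma\ell_2,\gamma^{-1}\ell_3\},\qquad X'\cap T=\{\gamma'\ell_2,\gamma'^{-1}\ell_3\}.
\]
Since $v'$ is not twisted for $C$, we have $X'\cap T=\gamma'D$. This means that $\gamma=\gamma'^2$. By symmetry, $\gamma'=\gamma^2$. Hence $\gamma$ has order three, contrary to (II). This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
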